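\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ldens}{\operatorname{\underline{dens}}}
\def\llbracket{[\![}
\def\rrbracket{]\!]}

\begin{document}

\title{Frequently hypercyclic translation semigroups,\\ weighted shifts and their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frequently hypercyclic translation semigroups on weighted spaces of continuous functions are characterized, for every admissible weight, by a single estimate on differences of sets of positive lower density. The main step is to show that the convergence condition in the known characterizations of frequently hypercyclic shifts is redundant on every Banach sequence space in which the unit vectors form an unconditional basis. This answers a question of Bayart and Ruzsa. It follows that the inverse of an invertible frequently hypercyclic weighted shift on $c_0(\Z)$ is frequently hypercyclic. The latter statement fails for $c_0$-sums of weighted shifts and for shifts on general spaces with an unconditional basis.
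\end{abstract}

\section{Introduction and preliminaries}

A bounded operator $T$ on a separable Banach space $X$ is \emph{hypercyclic} when one of its orbits is dense. Following Bayart and Grivaux \cite{BG06}, it is \emph{frequently hypercyclic} when there is $x\in X$ such that $\{n\in\N: T^nx\in U\}$ has positive lower density for each non-empty open set $U$. Here $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$, and the lower density of $A\subseteq\Z_+$ is
\[
\ldens(A)=\liminf_{N\to\infty}\#(A\cap[1,N])/N .
\]
General references are \cite{BM,GP}.

Bayart and Ruzsa \cite{BR} proved that a weighted shift on $\ell^p$ is frequently hypercyclic exactly when it is chaotic. On $c_0$ this is false \cite{BG07}, and they described the invertible frequently hypercyclic shifts on $c_0(\Z)$ by four conditions on a sequence of sets of integers. Only one of these, a convergence condition, changes when the shift is replaced by its inverse, and they asked whether it can be dropped \cite[p.~707]{BR}.

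Grosse-Erdmann \cite{GE} extended their characterization to non-invertible shifts and to spaces with an unconditional basis; see also \cite{BMPP,BoGE}. He removed the convergence condition when lower density is replaced by upper density. For frequent hypercyclicity he left open both the question of Bayart and Ruzsa and the problem of whether the inverse of a frequently hypercyclic weighted shift on $c_0(\Z)$ is frequently hypercyclic. The condition is still present in the recent extension to lattice graphs \cite{CDZ}. For general operators, Menet \cite{Me} showed by an example on $\ell^1$ that frequent hypercyclicity need not pass to the inverse.

A $C_0$-semigroup $(T_t)_{t\ge0}$ on $X$ is \emph{frequently hypercyclic} if some $x\in X$ satisfies
\[
\liminf_{N\to\infty}\frac1N\,\lambda(\{t\in[0,N]:T_tx\in U\})>0
\]
for each non-empty open set $U$, where $\lambda$ is Lebesgue measure. We shall use the theorem of \cite{CMP,MP} that this happens if and only if the operator $T_1$ is frequently hypercyclic.

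The continuous counterparts of shifts are the translation semigroups, whose dynamics was studied in \cite{DSW}. Let $I=\R$ or $I=[0,\infty\mathclose[$. A measurable function $\rho:I\to\mathopen]0,\infty\mathclose[$ is an \emph{admissible weight} if, for some $C\ge1$ and $\omega\in\R$,
\[
\rho(x)\le Ce^{\omega t}\rho(x+t)\qquad(x\in I,\ t\ge0).
\]
We write $C_0^\rho(I)$ for the space of continuous functions $f$ on $I$ such that $f\rho$ vanishes at infinity, with the norm $\sup_I|f|\rho$. The formula $T_tf(x)=f(x+t)$ defines the \emph{translation semigroup} $\mathcal T=(T_t)_{t\ge0}$ on $C_0^\rho(I)$, and also on $L_p^\rho(I)=L_p(I,\rho\,dx)$ for $1\le p<\infty$.

Mangino and Murillo-Arcila \cite{MM} proved that $\mathcal T$ is frequently hypercyclic on $L_p^\rho(I)$ if and only if $\rho$ is integrable. For $C_0^\rho(\R)$ they assumed
\begin{equation}\label{ratio}
\sup_{k\in I\cap\Z}\rho(k+1)/\rho(k)<\infty,
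\end{equation}
and showed \cite[Theorem 3.2]{MM} that frequent hypercyclicity is then equivalent to the existence of positive numbers $M(p)\to\infty$ and sets $E_p\subseteq\N$ with the following properties, where $\llbracket r,s\rrbracket=[r,s]\cap\Z$:
\begin{itemize}
\item[(a)] $\ldens(E_p)>0$ for all $p$;
\item[(b)] the sets $E_p+\llbracket-p,p\rrbracket$ are pairwise disjoint;
\item[(c)] $\rho(n)\to0$ along each $E_p$;
\item[(d)] $\rho(n-m)\le 1/(M(p)M(q))$ if $n\in E_p$, $m\in E_q$ and $n\ne m$.
\end{itemize}
These correspond to the four conditions of Bayart and Ruzsa, and (c) is the convergence condition.

We improve this theorem in three ways. First, (b) and (c) can both be deleted. Second, \eqref{ratio} can be removed, provided (d) is required at the points $n-m+j$ with $0\le j\le p$; Proposition \ref{window} shows that (d) cannot be left unchanged. Third, the characterization holds for every lattice norm for which the translations $T_t$, $0\le t\le1$, are uniformly bounded. These are Theorems \ref{lattice} and \ref{main}, proved in the last section.

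Both rest on Theorem \ref{shift}, which answers the question of Bayart and Ruzsa for all unconditional bases. Its new ingredient is Lemma \ref{thin}. As consequences, frequent hypercyclicity passes to the inverse for weighted shifts on $c_0(\Z)$ and for translation groups on $C_0^\rho(\R)$ (Corollaries \ref{c0} and \ref{group}). Propositions \ref{sum} and \ref{log} show that the first of these statements extends neither to $c_0$-sums of shifts nor to general unconditional bases.

The scalars may be real or complex.

\section{Frequently hypercyclic weighted shifts}

Let $J=\Z$ or $J=\Z_+$. By a \emph{sequence lattice} we mean a Banach sequence space $Y$ over $J$ in which the unit vectors $(e_k)_{k\in J}$ form an unconditional basis. After an equivalent renorming, $|x|\le|y|$ and $y\in Y$ imply $x\in Y$ and $\|x\|\le\|y\|$. We put $e_k=0$ for $k\in\Z\setminus J$. Sums of sequences are understood coordinatewise, and for an arbitrary sequence $x$ we set
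\[
\|x\|=\sup\{\|x\chi_F\|:F\subseteq J\text{ finite}\}\in[0,\infty].
\]
This extension of the norm is monotone and countably subadditive. Note that $\|x\|<\infty$ does not imply $x\in Y$.

We always assume that the backward shift $B(x_k)_k=(x_{k+1})_k$ is bounded on $Y$, and write $K=\max\{1,\|B\|\}$. Then $\|Bx\|\le K\|x\|$ for every sequence $x$. Weighted shifts are covered by this setting: if the $w_k$ are non-zero, $B_w(x_k)_k=(w_kx_{k+1})_k$ on $Y$ is conjugate to $B$ on the sequence lattice $\{x:(v_kx_k)_k\in Y\}$, where
\begin{equation}\label{v}
v_0=1,\qquad v_k=w_kv_{k+1}\quad(k\in J).
\end{equation}

Our first lemma says that a set with translates of arbitrarily small norm belongs to $Y$ up to a set of density zero.

\begin{lem}\label{thin}
Let $E\subseteq\Z_+$ satisfy
\[
\inf_{m\in\Z_+}\Bigl\|\sum_{n\in E,\ n>m}e_{n-m}\Bigr\|=0 .
\]
Then there is $F\subseteq E$ such that $E\setminus F$ has density zero and $\chi_F\in Y$.
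\end{lem}

\begin{proof}
For $A\subseteq\Z_+$ write $\|A\|=\|\chi_A\|$, $A^c=\Z_+\setminus A$ and $A-m=\{k\in\Z_+:k+m\in A\}$. Thus $(A-1)^c=A^c-1$ and $\|A-1\|\le K\|A\|$.

\emph{Step 1.} Let $\mu$ be a finite, non-negative, finitely additive measure on all subsets of $\Z_+$ such that $\mu(A-1)=\mu(A)$ for every $A$. In particular $\mu(\{0\})=0$. We claim that
\begin{equation}\label{sing}
\sup\{\mu(C):C\subseteq E,\ \|C\|<\eta\}=\mu(E)\qquad\text{for all }\eta>0 .
\end{equation}
As in the construction of the singular part in a Lebesgue decomposition, set
\[
s_\eta(A)=\sup\{\mu(C):C\subseteq A,\ \|C\|<\eta\},\qquad
\nu(A)=\inf_{\eta>0}s_\eta(A)=\lim_{\eta\downarrow0}s_\eta(A).
\]
For disjoint sets $A$ and $A'$, monotonicity and subadditivity of the norm give
\begin{equation}\label{add}
s_\eta(A\cup A')\le s_\eta(A)+s_\eta(A')\le s_{2\eta}(A\cup A').
\end{equation}
Hence $\nu$ is finitely additive. From $s_\eta(A)\le s_{K\eta}(A-1)$ we obtain $\nu(A)\le\nu(A-1)$. The same inequality holds for $A^c$, and the two inequalities add up to $\nu(\Z_+)\le\nu(\Z_+)$. Therefore $\nu(A)=\nu(A-1)$ for every $A$.

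Given $\eta>0$, choose $m$ such that $A=E-m$ satisfies $\|A\setminus\{0\}\|<\eta$. Then $s_\eta(A)=\mu(A)=\mu(E)$, so \eqref{add} yields
\[
s_{2\eta}(\Z_+)\ge s_\eta(A)+s_\eta(A^c)\ge\mu(E)+\nu(A^c)=\mu(E)+\nu(E^c).
\]
Letting $\eta\to0$ we find $\nu(E)\ge\mu(E)$, which proves \eqref{sing}.

\emph{Step 2.} We show that for each $\eta>0$ there is $C\subseteq E$ such that $\|C\|<2\eta$ and $E\setminus C$ has upper density less than $2\eta$. On the real space $\ell^\infty(\Z_+)$ consider the continuous sublinear functional
\[
d(u)=\limsup_{N\to\infty}\frac1N\sum_{k=0}^{N-1}u_k
\]
and the non-empty convex sets
\[
V=\{u:d(u)<\eta\},\qquad D=\{\chi_E-u:0\le u\le\chi_E,\ \|u\|<\eta\}.
\]
Here $\|u\|$ is still the extended norm of $Y$.

Suppose that $V\cap D=\emptyset$. Since $V$ is open and contains $0$, the Hahn--Banach theorem provides a continuous linear functional $\mu$ with $\mu<1$ on $V$ and $\mu\ge1$ on $D$. If $d(u)\le0$, then $tu\in V$ for all $t>0$, so $\mu(u)\le0$. Applying this to $-\chi_A$ and to $\pm(\chi_A-\chi_{A-1})$, we see that $A\mapsto\mu(\chi_A)$ is a measure as in Step 1. By \eqref{sing} there is $C\subseteq E$ with $\|C\|<\eta$ and $\mu(\chi_E-\chi_C)<1$. This is impossible, because $\chi_E-\chi_C\in D$.

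Consequently some $u$ satisfies $0\le u\le\chi_E$, $\|u\|<\eta$ and $d(\chi_E-u)<\eta$. The set $C=\{k:u_k\ge1/2\}$ is as required, since $\chi_C\le2u$ and $\chi_{E\setminus C}\le2(\chi_E-u)$.

\emph{Step 3.} We finish with a diagonal argument of Koopman--von Neumann type. By Step 2 there are sets $C_k\subseteq E$ and integers $N_1<N_2<\cdots$ such that
\[
\|C_k\|<2^{-k},\qquad\#((E\setminus C_k)\cap[0,N])\le2^{-k}N\quad(N\ge N_k).
\]
Let $F=\bigcup_{k\ge1}(C_k\cap[0,N_{k+1}])$. Then $\chi_F$ is dominated by an absolutely convergent series of finitely supported vectors, so $\chi_F\in Y$. If $N_k\le N<N_{k+1}$, then $(E\setminus F)\cap[0,N]$ is contained in $E\setminus C_k$ and has at most $2^{-k}N$ elements. Thus $E\setminus F$ has density zero.
\end{proof}

We shall consider the following conditions on positive numbers $M(p)\to\infty$ and sets $E_p\subseteq\N$, $p\ge1$:
\begin{itemize}
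\item[(i)] $\ldens(E_p)>0$ for all $p$;
\item[(ii)] for all $p,q\ge1$, $m\in E_q$ and $j\in\llbracket0,p\rrbracket$,
\[
\Bigl\|\sum_{n\in E_p\setminus\{m\}}e_{n-m+j}\Bigr\|\le\frac1{M(p)M(q)}.
\]
\end{itemize}
The sets need not be disjoint, and the sequence in (ii) need not belong to $Y$. Both conditions are preserved when we pass to a subsequence of $(E_p,M(p))_p$, or replace the $E_p$ by subsets of positive lower density. In particular, if they can be met for one sequence $(M(p))_p$, they can be met for every such sequence.

The next lemma will be used for both shifts and semigroups. Put
\[
z_{p,n}=p\sum_{|j|\le p}e_{n+j}\qquad(p\in\N,\ n\in\Z).
\]

\begin{lem}\label{dom}
If {\rm(i)} and {\rm(ii)} hold, there are pairwise disjoint sets $F_p\subseteq\N$ of positive lower density such that $\sum_{p\ge1}\sum_{n\in F_p}z_{p,n}$ converges unconditionally in $Y$ and
\begin{equation}\label{error}
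\Bigl\|\sum_{p\ge1}\ \sum_{n\in F_p\setminus\{m\}}z_{p,n-m}\Bigr\|\le2^{-q}\qquad(q\ge1,\ m\in F_q).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $M(p)\ge2^pp(2p+1)K^p$.

We may also assume that the $E_p$ are pairwise disjoint, by the following thinning (compare \cite{MMP}). Let $E_p'$ consist of the $k_p$th, $2k_p$th, $3k_p$th, \dots\ elements of $E_p$, where the integers $k_q$ are chosen inductively so that $1/k_q\le2^{-q}\ldens(E_p')$ for $p<q$. Since $\#(E_q'\cap[1,N])\le N/k_q$ for every $N$, the disjoint sets $E_p'\setminus\bigcup_{q>p}E_q'$ have lower density at least $\ldens(E_p')/2>0$.

Fix $p$. Taking $j=0$ in (ii) and letting $q\to\infty$, we see that $E_p+p$ satisfies the hypothesis of Lemma \ref{thin}, with the translations $m+p$, $m\in E_q$. So there is $F_p\subseteq E_p$ of the same lower density such that $x^p=\sum_{n\in F_p}e_{n+p}\in Y$. By deleting finitely many elements of $F_p$ we can make $\|x^p\|$ so small that
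\[
\sum_{n\in F_p}z_{p,n}=p\sum_{l=0}^{2p}B^lx^p\in Y
\]
has norm at most $2^{-p}$. The coordinatewise sum of all the $z_{p,n}$, $n\in F_p$, then lies in $Y$. As the terms are non-negative and the basis is unconditional, the series converges unconditionally.

Finally, (ii) and the boundedness of $B$ give
\[
\Bigl\|\sum_{n\in F_p\setminus\{m\}}e_{n-m+j}\Bigr\|\le\frac{K^p}{M(p)M(q)}\qquad(m\in F_q,\ |j|\le p).
\]
Hence the left-hand side of \eqref{error} is at most $\sum_p2^{-p}/M(q)\le2^{-q}$.
\end{proof}

\begin{thm}\label{shift}
The backward shift is frequently hypercyclic on a sequence lattice $Y$ if and only if there are positive numbers $M(p)\to\infty$ and sets $E_p\subseteq\N$ satisfying {\rm(i)} and {\rm(ii)}. If the forward shift is also bounded on $Y$, it is enough to require {\rm(ii)} for $j=0$.
\end{thm}

\begin{proof}
With Lemma \ref{dom} in hand, we follow the scheme of \cite{BR,BoGE,GE}.

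``$\Rightarrow$'': Let $x$ be a frequently hypercyclic vector, let $\alpha_p=2pK^p$, and set
\[
E_p=\bigl\{n\in\N:\|B^nx-\alpha_pe_p\|<\min\{1/p,\|e_p\|\}\bigr\}.
\]
Then (i) holds. For $n\in E_p$ we have $|x_{n+p}-\alpha_p|<1$, and so $|x_{n+p}|\ge pK^p$.

Let $n\in E_p$ and $m\in E_q$. If $n+p=m+q$, then $|\alpha_p-\alpha_q|<2$, which forces $p=q$ and $n=m$. Thus $n-m+p\ne q$ whenever $n\ne m$, and therefore
\[
pK^p\sum_{n\in E_p\setminus\{m\}}e_{n-m+p}\le|B^mx-\alpha_qe_q|.
\]
The right-hand side has norm less than $1/q$. Applying $B^{p-j}$ gives (ii) with $M(p)=p$.

``$\Leftarrow$'': Take the sets $F_p$ of Lemma \ref{dom} and a dense sequence $(y^p)_p$ in $Y$ with $|y^p|\le z_{p,0}$. The sequence
\[
x=\sum_{p\ge1}\sum_{n\in F_p}\sum_{j\in J}y^p_je_{n+j}
\]
is dominated by $\sum_p\sum_{n\in F_p}z_{p,n}$, so it belongs to $Y$. For $m\in F_q$, the sequence $B^mx-y^q$ is dominated by the sum in \eqref{error}, because the $F_p$ are disjoint. Hence $\|B^mx-y^q\|\le2^{-q}$. Every non-empty open set contains, for some $q$, the closed ball with centre $y^q$ and radius $2^{-q}$. So $x$ is frequently hypercyclic.

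For the last assertion, let the forward shift $S$ be bounded, put $L=\max\{1,\|S\|\}$, and assume (i), and (ii) for $j=0$. After passing to a subsequence we have
\[
M(p)\ge pL^p,\qquad 1/M(p)<\min_{1\le k\le p}\|e_k\|.
\]
If $n\in E_p$, $m\in E_q$ and $n<m$, then (ii) with the roles exchanged gives $\|e_{m-n}\|\le1/M(p)$, so $m-n>p$. It follows that $S^je_{n-m}=e_{n-m+j}$ for all $n\in E_p\setminus\{m\}$ and $0\le j\le p$, also when $J=\Z_+$. Applying $S^j$, we obtain (ii) with the bound $L^p/(M(p)M(q))\le1/(pq)$.
\end{proof}

On $c_0$ this solves the problem on inverses left open in \cite{BR,GE}.

\begin{cor}\label{c0}
Let $(w_k)_{k\in J}$ be a bounded sequence of non-zero scalars and define $v$ by \eqref{v}. Then $B_w$ is frequently hypercyclic on $c_0(J)$ if and only if there are positive numbers $M(p)\to\infty$ and sets $E_p\subseteq\N$ of positive lower density such that
\[
|v_{n-m+j}|\le\frac1{M(p)M(q)}
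\]
whenever $n\in E_p$, $m\in E_q$, $n\ne m$, $j\in\llbracket0,p\rrbracket$ and $n-m+j\in J$. If $\inf_k|w_k|>0$, only $j=0$ is needed.

In particular, an invertible weighted shift on $c_0(\Z)$ is frequently hypercyclic if and only if its inverse is.
\end{cor}

\begin{proof}
Apply Theorem \ref{shift} to $Y=\{x:(v_kx_k)_k\in c_0(J)\}$, on which the forward shift is bounded exactly when $\inf_k|w_k|>0$. In the invertible case, the reflection $(x_k)_k\mapsto(x_{-k})_k$ conjugates $B^{-1}$ to the backward shift on the space defined by $(v_{-k})_k$. The condition with $j=0$ is the same for $(v_k)_k$ and $(v_{-k})_k$, as one sees by exchanging $(n,p)$ and $(m,q)$.
\end{proof}

\begin{rem}
For invertible shifts on $c_0(\Z)$, the conclusion of Lemma \ref{thin} has a simple explanation. Suppose that $|v_{k+1}|\le L|v_k|$ for all $k$, and let $A=\{n\in E_p:|v_n|\ge\varepsilon\}$. For $m\in E_q$, the values of $|v|$ on $(A-m)\cap\N$ lie between $\varepsilon L^{-m}$ and $1/(M(p)M(q))$. Along a sufficiently fast sequence of indices $q$ these ranges are disjoint. So $A$ has infinitely many translates that are pairwise disjoint in $\N$, and its density is zero.
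\end{rem}

We now show that the last assertion of Corollary \ref{c0} fails in two neighbouring settings. We use a variant of the sets constructed in \cite{BG07,BR}:
\[
U_p=\{2^p(2k+1):k\in\Z_+\},\qquad G_p=10^p\N\cap\bigcup_{u\in U_p}[10^u,2\cdot10^u].
\]
The sets $G_p$, $p\ge1$, are pairwise disjoint. They have positive lower density, because $U_p$ has bounded gaps and the interval with index $u$ contains at least $10^{u-p}$ points of $G_p$. We call $u$ the \emph{level} of these points. If $n\in G_p$ and $m\in G_q$ are distinct, then:
\begin{itemize}
\item[(G1)] if their levels agree, then $p=q$ and $n-m\in10^p\Z$;
\item[(G2)] if their levels differ and $u$ is the larger one, then $u\ge p+q$ and $10^u/2\le|n-m|\le2\cdot10^u$;
\item[(G3)] in both cases, $|n-m|\ge10^{\max\{p,q\}}$.
\end{itemize}

The first example is a weighted pseudo-shift on $c_0$ of the kind studied in \cite[Section 2]{MM}.

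\begin{prop}\label{sum}
There are weights $w_{i,k}\in\{1/2,1,2\}$ such that the operator $(x_{i,k})\mapsto(w_{i,k}x_{i,k+1})$ is frequently hypercyclic on $c_0(\N\times\Z)$, while its inverse is not.
\end{prop}

\begin{proof}
For $i\in\N$ and $k\in\Z$ set
\[
\Omega_i=\bigcup_{p\ge i}\Bigl((10^p\N+\llbracket-3p,3p\rrbracket)\cup\bigcup_{u\in U_p}\llbracket10^u/4,4\cdot10^u\rrbracket\Bigr),
\]
\[
h_i(k)=\operatorname{dist}(k,\Z_+\setminus\Omega_i),\qquad v_{i,k}=2^{-h_i(k)},\qquad w_{i,k}=v_{i,k}/v_{i,k+1}.
\]
Each $h_i$ is $1$-Lipschitz, and $h_i(k)=|k|$ for $k\le0$. The operator in the statement is conjugate to the invertible operator $T(x_{i,k})=(x_{i,k+1})$ on $Z=\{x:(v_{i,k}x_{i,k})\in c_0(\N\times\Z)\}$.

Let $n\in G_p$ have level $u$, let $m\in G_q\setminus\{n\}$, and let $i\le p$. Then
\[
h_i(n)\ge10^u/4\ge2p+u,\qquad h_i(n-m)\ge2p+q .
\]
The second estimate follows from (G3) if $n<m$, and from (G1) or (G2) if $n>m$. Hence
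\begin{equation}\label{est}
pv_{i,n+j}\le2^{-u},\qquad pv_{i,n-m+j}\le2^{-q}\qquad(|j|\le p).
\end{equation}
Take a dense sequence $(y^p)_p$ in $Z$ such that $y^p$ is supported in $\llbracket1,p\rrbracket\times\llbracket-p,p\rrbracket$ and has entries of modulus at most $p$. By (G3), the terms of $x=\sum_p\sum_{n\in G_p}T^{-n}y^p$ have disjoint supports. Each level contains finitely many points, so \eqref{est} shows that $x\in Z$ and that $\|T^mx-y^q\|\le2^{-q}$ for $m\in G_q$. Thus $T$ is frequently hypercyclic.

Suppose that $z$ is frequently hypercyclic for $T^{-1}$. Then $A=\{m\in\N:\|T^{-m}z\|<1\}$ has positive lower density. Since the orbit of $z$ is dense, for each $i$ there is $k_i$ with $|z_{i,k_i}|>1$. For $m\in A$ we get $v_{i,k_i+m}<1$, so $k_i+m\in\Omega_i$ when $m$ is large. Therefore $\ldens(\Omega_i)\ge\ldens(A)$ for every $i$.

On the other hand, $\bigcup_{p\ge i}U_p=2^i\N$. Counting the points of $\Omega_i$ below $10^u/4$, with $u\in2^i\N$ tending to infinity, gives
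\[
\ldens(\Omega_i)\le16\cdot10^{-2^i}+\sum_{p\ge i}2(6p+1)10^{-p}.
\]
This tends to $0$ as $i\to\infty$, a contradiction.
\end{proof}

\begin{prop}\label{log}
There is a sequence lattice over $\Z$ on which $B$ is invertible and frequently hypercyclic, while $B^{-1}$ is not frequently hypercyclic.
\end{prop}

\begin{proof}
Let $H_N=\sum_{k=1}^N1/k$, and let $Y$ be the completion of the finitely supported sequences under
\[
\|x\|=\sum_{k\ge0}2^{-k}|x_k|+\sup_{N\ge1}\Lambda_N(x),\qquad
\Lambda_N(x)=\frac1{H_N}\sum_{k=1}^N\frac{|x_{-k}|}k .
\]
The relations $\Lambda_1(x)=|x_{-1}|$, $\Lambda_N(Bx)\le|x_0|+\Lambda_N(x)$ and $\Lambda_N(B^{-1}x)\le3\Lambda_{N+1}(x)$ show that $B$ and $B^{-1}$ are bounded.

Let $m\in G_q$, $r=\max\{p,q\}$ and $x=\sum_{n\in G_p\setminus\{m\}}e_{n-m}$. By (G3), $x_k=0$ for $|k|<10^r$. So the first term of $\|x\|$ is at most $1/r$, and $\Lambda_N(x)=0$ for $N<10^r$. Let $N\ge10^r$, so that $H_N\ge r$. By (G1), the points $n<m$ of the same level as $m$ contribute at most $10^{-r}$ to $\Lambda_N(x)$. The points of lower level satisfy $n\le m/2$, and they contribute at most
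\[
\frac1{H_N}\sum_{1\le n\le m/2}\frac1{m-n}\le\frac1r .
\]
Thus $\|x\|\le3/r\le3/\sqrt{pq}$, and $B$ is frequently hypercyclic by Theorem \ref{shift}.

Finitely supported sequences are dense in $Y$, so $\Lambda_N(x)\to0$ for every $x\in Y$. Hence the set
\[
A=\{k\in\N:|(B^{-k}x)_0|>1\}=\{k\in\N:|x_{-k}|>1\}
\]
satisfies $H_N^{-1}\sum_{k\in A,\,k\le N}1/k\to0$. Summation by parts gives $\ldens(A)=0$, so $x$ is not frequently hypercyclic for $B^{-1}$.
\end{proof}

\section{Frequently hypercyclic translation semigroups}

We now transfer Theorem \ref{shift} to function spaces. Let $J=I\cap\Z$, and let $C_c(I)$ be the space of continuous functions on $I$ with compact support. We call a norm on $C_c(I)$ \emph{admissible} if $|f|\le|g|$ implies $\|f\|\le\|g\|$ and the translations $T_t$, $0\le t\le1$, are uniformly bounded for it. Let $X$ be the completion. For an admissible weight $\rho$, both $C_0^\rho(I)$ and $L_p^\rho(I)$ arise in this way.

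Uniform convergence with supports in a fixed compact set implies convergence in $X$. Hence $X$ is separable and $\mathcal T$ extends to a $C_0$-semigroup on it.

For $k\in\Z$ and $x\in I$ put $\varphi_k(x)=\max\{0,1-|x-k|\}$. Then $\varphi_k=0$ for $k\notin J$, $\sum_k\varphi_k=1$ and $T_1\varphi_k=\varphi_{k-1}$. Let $X_d$ be the completion of the finitely supported sequences over $J$ under
\[
\|a\|_d=\Bigl\|\sum_{k\in J}|a_k|\varphi_k\Bigr\|.
\]
It is a sequence lattice, and $\|Ba\|_d\le\|T_1\|\,\|a\|_d$.

\begin{thm}\label{lattice}
Let $X$ be the completion of $C_c(I)$ under an admissible norm. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\mathcal T$ is frequently hypercyclic on $X$.
\item[\rm(2)] $B$ is frequently hypercyclic on $X_d$.
\item[\rm(3)] There are positive numbers $M(p)\to\infty$ and sets $E_p\subseteq\N$ of positive lower density such that
\[
\Bigl\|\sum_{n\in F}\varphi_{n-m+j}\Bigr\|\le\frac1{M(p)M(q)}
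\]
for all $p,q\ge1$, $m\in E_q$, $j\in\llbracket0,p\rrbracket$ and all finite $F\subseteq E_p\setminus\{m\}$.
\end{itemize}
\end{thm}

\begin{proof}
The equivalence of (2) and (3) is Theorem \ref{shift} for $Y=X_d$.

(1)$\Rightarrow$(2): We use local averages, as is done for $L_p^\rho$ in \cite{MM}. For $f\in C_c(I)$ let
\[
(Qf)_k=\int_{k+1}^{k+2}f(t)\,dt\qquad(k\in J).
\]
If $\varphi_k(x)\ne0$, then $[k+1,k+2]\subseteq[x,x+3]$. Therefore
\[
\sum_{k\in J}|(Qf)_k|\varphi_k(x)\le\int_0^3|f(x+t)|\,dt\qquad(x\in I).
\]
The function on the right is a uniform limit of Riemann sums of $t\mapsto T_t|f|$, with supports in a fixed compact set. It follows that
\[
\|Qf\|_d\le3\sup_{0\le t\le3}\|T_t\|\,\|f\|.
\]
So $Q$ extends to a bounded operator $X\to X_d$. It satisfies $QT_1=BQ$, and its range is dense because it contains every $e_k$. By (1), $T_1$ has a frequently hypercyclic vector, and $Q$ maps it to a frequently hypercyclic vector for $B$.

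(3)$\Rightarrow$(1): Take the sets $F_p$ given by Lemma \ref{dom} for $Y=X_d$. Choose $g_p\in C_c(\R)$, supported in $[-p,p]$ and with $|g_p|\le p$, whose restrictions to $I$ form a dense sequence in $X$. For $n\in\Z$ let $g_{p,n}$ be the restriction of $g_p(\cdot-n)$ to $I$. Then
\[
|g_{p,n}|\le p\sum_{|j|\le p}\varphi_{n+j},\qquad T_mg_{p,n}=g_{p,n-m}\quad(m\in\N).
\]
So the norm of any finite sum of functions $g_{p,n}$ is at most the $X_d$-norm of the corresponding sum of the $z_{p,n}$. By Lemma \ref{dom}, the series $f=\sum_p\sum_{n\in F_p}g_{p,n}$ converges unconditionally in $X$, and for $m\in F_q$,
\[
\|T_mf-g_{q,0}\|=\Bigl\|\sum_{p\ge1}\ \sum_{n\in F_p\setminus\{m\}}g_{p,n-m}\Bigr\|\le2^{-q}.
\]
Hence $T_1$ is frequently hypercyclic, and so is $\mathcal T$.
\end{proof}

We can now prove the announced improvement of \cite[Theorem 3.2]{MM} and of its half-line version in the same paper.

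\begin{thm}\label{main}
Let $\rho$ be any admissible weight on $I=\R$ or $I=[0,\infty\mathclose[$. Then $\mathcal T$ is frequently hypercyclic on $C_0^\rho(I)$ if and only if there are positive numbers $M(p)\to\infty$ and sets $E_p\subseteq\N$ of positive lower density such that
\begin{equation}\label{cond}
\rho(n-m+j)\le\frac1{M(p)M(q)}
\end{equation}
whenever $n\in E_p$, $m\in E_q$, $n\ne m$, $j\in\llbracket0,p\rrbracket$ and $n-m+j\in I$.

If \eqref{ratio} holds, only $j=0$ is needed. In that case, for $I=\R$, conditions {\rm(a)} and {\rm(d)} alone characterize frequent hypercyclicity.
\end{thm}

\begin{proof}
By admissibility there is $\kappa\ge1$ with $\rho(x)\le\kappa\rho(x+t)$ for $x\in I$ and $0\le t\le2$. So the numbers $v_k=\|\varphi_k\|$ satisfy
\begin{equation}\label{comp}
\rho(k)\le v_k\le\kappa\rho(k+1)\qquad(k\in J).
\end{equation}
At most two of the $\varphi_k$ are non-zero at any point, whence
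\begin{equation}\label{comp2}
\sup_k|a_k|v_k\le\|a\|_d\le2\sup_k|a_k|v_k .
\end{equation}
The left-hand inequalities show that condition (3) of Theorem \ref{lattice} implies \eqref{cond}. Conversely, if \eqref{cond} holds, the right-hand inequalities give (3) for the sets $E_{p+1}$ and the numbers $M(p+1)/\sqrt{2\kappa}$.

Under \eqref{ratio}, it follows from \eqref{comp} and \eqref{comp2} that $\|a\|_d$ is equivalent to $\sup_k|a_k|\rho(k)$ and that the forward shift is bounded on $X_d$. The last assertion of Theorem \ref{shift} completes the proof.
\end{proof}

\begin{cor}\label{group}
Let $\rho$ be an admissible weight on $\R$ such that $T_1$ is invertible on $C_0^\rho(\R)$. Then $(T_t)_{t\ge0}$ is frequently hypercyclic if and only if $(T_{-t})_{t\ge0}$ is.
\end{cor}

\begin{proof}
By \eqref{comp},
\[
\rho(k+1)\le v_{k+1}\le\|T_1^{-1}\|^2v_{k-1}\le L\rho(k),\qquad L=\max\{1,\kappa\|T_1^{-1}\|^2\}.
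\]
So \eqref{ratio} holds. If $[x]$ denotes the integer part of $x$, then for $t\ge0$,
\[
\rho(x+t)\le\kappa\rho([x+t]+1)\le\kappa L^{t+2}\rho([x])\le\kappa^2L^{t+2}\rho(x).
\]
Hence $\check\rho(x)=\rho(-x)$ is admissible, and it satisfies \eqref{ratio} because $\rho$ is admissible. Reflection conjugates $(T_{-t})_{t\ge0}$ to the translation semigroup on $C_0^{\check\rho}(\R)$. Conditions (a) and (d) are the same for $\rho$ and $\check\rho$, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Corollary \ref{group} is false for general admissible norms. Let $Y$ be the space of Proposition \ref{log}, and give $C_c(\R)$ the norm $\|f\|=\|(\max_{[k,k+1]}|f|)_k\|_Y$. This norm and its reflection are admissible, because $B$ and $B^{-1}$ are bounded on $Y$. Moreover, $\|a\|_d=\|(\max\{|a_k|,|a_{k+1}|\})_k\|_Y$, so $X_d=Y$ with an equivalent norm. By Theorem \ref{lattice}, applied to both norms, $(T_t)_{t\ge0}$ is frequently hypercyclic on $X$ and $(T_{-t})_{t\ge0}$ is not.
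\end{rem}

Finally, we show that without \eqref{ratio} one cannot restrict \eqref{cond} to $j=0$, even if (b) and (c) are kept.

\begin{prop}\label{window}
There is an admissible weight $\rho$ on $\R$ for which {\rm(a)--(d)} can be satisfied, although $\mathcal T$ is not frequently hypercyclic on $C_0^\rho(\R)$.
\end{prop}

\begin{proof}
Let
\[
\Omega=\bigcup_{p\ge1}(10^p\N+\llbracket-2p,0\rrbracket)\cup\bigcup_{u\in2\N}\llbracket10^u/4,4\cdot10^u\rrbracket .
\]
Put $h(k)=|k|$ for $k\le0$ and $h(k)=k-\max(\llbracket0,k\rrbracket\setminus\Omega)$ for $k>0$. Define $\rho(x)=2^{-h([x])}$. Since $h(k+1)\le h(k)+1$ for all $k$, we have $\rho(x)\le2^{t+1}\rho(x+t)$ for $t\ge0$, so $\rho$ is admissible.

Take $E_p=G_p$ and $M(p)=2^p$. Then (a) holds, and (b) follows from (G3). If $n\in G_p$ has level $u$, then $h(n)\ge10^u/4$, which gives (c). By (G1)--(G3), $h(n-m)\ge p+q$ for distinct $n\in G_p$ and $m\in G_q$, which gives (d).

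Suppose that $\mathcal T$ is frequently hypercyclic. Theorem \ref{main}, with $j=1$ and $p=q$ large, provides a set $E$ of positive lower density such that $n-m+1\in\Omega$ for all $n>m$ in $E$. Choose $R\in\N$ so that $[R,2R]$ contains more than $1/\ldens(E)$ odd integers. The translates $E+10^r$, for these odd $r$, cannot be pairwise disjoint. Hence there are odd integers $R\le s<r\le2R$ such that
\[
k=10^r-10^s+1\in\Omega .
\]
Since $10^r/2\le k\le10^r$ and $r$ is odd, $k$ lies in none of the intervals $[10^u/4,4\cdot10^u]$ with $u$ even.

Now fix $p\ge1$, and let $i$ be the least non-negative integer such that $10^p$ divides $k+i$. If $p\le s$, then $i=10^p-1>2p$. If $s<p\le r$, then $i=10^s-1>4R\ge2p$. If $p>r$, then $i\ge10^p-10^{p-1}>2p$. So $k\notin10^p\N+\llbracket-2p,0\rrbracket$ for every $p$. Thus $k\notin\Omega$, a contradiction.
\end{proof}

\end{document}
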